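\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,times}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pn}{\mathbb{P}^{n}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}
\title[Hadamard's Inequality for Resultants]{Hadamard's Inequality for Resultants and Sharp Bounds for Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

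\begin{abstract}
We prove that Hadamard's determinant inequality holds, with constant one, for the resultant of $n+1$ forms of equal degree in $n+1$ variables, and we find the cases of equality. It follows that, in every degree and dimension, the Fermat forms are the only maximizers of the discriminant on the unit sphere of coefficients. We also extend Mahler's inequality between the discriminant and the Mahler measure to any number of variables, with a constant that is optimal up to an absolute factor.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of Results}

Let $f_0,\dots,f_n$ be complex forms of degrees $d_0,\dots,d_n\geq 1$ in the variables $x_0,\dots,x_n$, where $n\geq 1$. Put $D:=d_0\cdots d_n$. Their \emph{resultant}\footnote{The properties that we use are listed in Section \ref{resultants}.} is normalized by $\Res(x_0^{d_0},\dots,x_n^{d_n})=1$. For a form $f=\sum f_\alpha x^\alpha$ we write
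\begin{align}
\|f\|:=\Big(\sum_\alpha |f_\alpha|^2\Big)^{1/2}\ ,\qquad \|f\|_1:=\sum_\alpha|f_\alpha|\ .
\end{align}

For linear forms, and for two binary forms, the resultant is the determinant of a matrix whose rows are the coefficient vectors. Hadamard's inequality \cite{hadamard} then bounds it in terms of the $\|f_i\|$. In general Macaulay's formula expresses the resultant only as a \emph{quotient} of determinants, so this argument is not available. Our first result shows that the inequality is nevertheless true for forms of equal degree.

\begin{theorem}\label{hadamardthm}
Let $f_0,\dots,f_n$ be nonzero forms of the same degree $d$. Then
\begin{align}\label{had}
|\Res(f_0,\dots,f_n)|\leq \prod_{i=0}^n\|f_i\|^{d^n}\ .
\end{align}
Equality holds if and only if $f_i=\sum_j a_{ij}x_j^d$ for a matrix $(a_{ij})$ with mutually orthogonal rows.
\end{theorem}

\begin{remark}
The closest earlier result known to us is Sombra's bound \cite{sombra}. It is valid for all sparse resultants, and in our setting it reads
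\begin{align}\label{sombrabound}
|\Res(f_0,\dots,f_n)|\leq\prod_{i=0}^n\|f_i\|_1^{D/d_i}\ .
\end{align}
By the formula of DeMarco and Rumely \cite{demarcorumely}, one may replace $\|f_i\|_1$ with the maximum of $|f_i|$ on the unit torus. Both norms dominate $\|f_i\|$, and in degree $d$ both can exceed it by the factor $\binom{n+d}{n}^{1/2}$. No $\ell^p$ norm with $p>2$ can be used in \eqref{had}, as one sees by taking $(a_{ij})$ to be a Fourier matrix.
\end{remark}

Now let $F$ be a form of degree $d\geq 2$. We normalize its \emph{discriminant} by
\begin{align}
\Delta(F):=\Res\Big(\frac1d\,\partial_0F,\dots,\frac1d\,\partial_nF\Big)\ ,\qquad \deg(\Delta)=(n+1)(d-1)^n\ .
\end{align}
Thus $\Delta(F)\neq0$ exactly when $\{F=0\}$ is a smooth hypersurface, and $\Delta(x_0^d+\dots+x_n^d)=1$.

\begin{theorem}\label{fermatthm}
Every nonzero form $F$ of degree $d\geq2$ satisfies
\begin{align}
|\Delta(F)|^{1/\deg(\Delta)}\leq\frac{\|F\|}{\sqrt{n+1}}\ .
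\end{align}
Equality holds if and only if $F=a_0x_0^d+\dots+a_nx_n^d$ with $|a_0|=\dots=|a_n|$.
\end{theorem}

Let $\T:=\{|x_0|=\dots=|x_n|=1\}$, with its Haar probability measure. The \emph{Mahler measure} of $F$ is $M(F):=\exp\int_\T\log|F|$. It never exceeds $\|F\|$, and it may be smaller by a factor that is exponential in $d$. For binary forms the classical discriminant is $\pm d^d\Delta(F)$, and Mahler's inequality \cite{mahler} states that $|\Delta(F)|^{1/\deg(\Delta)}\leq M(F)$. We obtain the following extension.

\begin{theorem}\label{mahlerthm}
Let $C(n,d)$ be the least constant such that
\begin{align}
|\Delta(F)|^{1/\deg(\Delta)}\leq C(n,d)\,M(F)
\end{align}
for all forms $F$ of degree $d\geq 2$ in $n+1$ variables. Then
\begin{align}
\frac{1}{\sqrt{n+1}}\ \leq\ C(n,d)\ \leq\ \frac{2e}{\sqrt{n+2}}\ .
\end{align}
\end{theorem}

\begin{remark}
The upper bound is \emph{independent of the degree}. For comparison, \eqref{sombrabound} and the usual estimate $\|F\|_1\leq(n+1)^dM(F)$ give $C(n,d)\leq(n+1)^{d-1}$.
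\end{remark}

Theorems \ref{hadamardthm} and \ref{fermatthm} come from a stronger inequality, in which the degrees are arbitrary.

\begin{definition}\label{bracket}
Given $d_0,\dots,d_n$, the \textbf{\emph{weighted norm}} of a form $f$ is defined by
\begin{align}
[f]^2:=\sum_\alpha|f_\alpha|^2\prod_{j=0}^n\Gamma\Big(1+\frac{\alpha_j}{d_j}\Big)\ .
\end{align}
\end{definition}

\begin{theorem}\label{generalthm}
For forms $f_0,\dots,f_n$ of any degrees $d_0,\dots,d_n$ we have
\begin{align}
|\Res(f_0,\dots,f_n)|&\leq\prod_{i=0}^n\,[f_i]^{D/d_i}\ ,\label{weighted}\\
|\Res(f_0,\dots,f_n)|&\leq\prod_{i=0}^n\big(\sqrt{n+1}\,\|f_i\|\big)^{D/d_i}\ .\label{unweighted}
\end{align}
The first inequality is an equality for $f_i=x_i^{d_i}$.
\end{theorem}

We record three consequences. In the first, $\langle\cdot,\cdot\rangle$ is the Hermitian product that defines $\|\cdot\|$.

\begin{corollary}\label{gram}
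For forms of the same degree $d$ we have
\begin{align}
|\Res(f_0,\dots,f_n)|^2\leq\det\big(\langle f_i,f_j\rangle\big)^{d^n}\ .
\end{align}
The coefficients of the polynomial $\Res$ have absolute value at most $\binom{n+d}{n}^{(n+1)d^n/2}$.
\end{corollary}

The last bound is the square root of the one in \cite{sombra}. The next corollary is an arithmetic B\'ezout inequality. See \cite{martinezsombra} for bounds of this kind in terms of $\|\cdot\|_1$, and \cite{bgs} for bounds in terms of unitarily invariant norms.

\begin{corollary}\label{landau}
Suppose that $f_1,\dots,f_n$ have integer coefficients and finitely many common zeros in $\pn$. List these with multiplicity as $\xi_1,\dots,\xi_\delta$, where $\delta=d_1\cdots d_n$. Then their absolute logarithmic Weil heights satisfy
\begin{align}
\sum_{k=1}^{\delta}h(\xi_k)\leq\sum_{i=1}^n\frac{\delta}{d_i}\log\big(\sqrt{n+1}\,\|f_i\|\big)\ .
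\end{align}
\end{corollary}

\begin{corollary}\label{lehmer}
Let $F$ be an integral form of degree $d\geq2$ that defines a smooth hypersurface in $\pn$. Then $M(F)\geq\sqrt{n+2}/(2ed)$.
\end{corollary}

\begin{remark}
Two questions are not settled here. We do not determine $C(n,d)$ exactly for $n\geq2$. We also do not know whether the factor $\sqrt{n+1}$ in \eqref{unweighted} can be dropped when the degrees are unequal. By \eqref{weighted}, it can be dropped if every $f_i$ has degree at most $d_j$ in $x_j$ for all $j$.
\end{remark}

The proofs rest on an identity between $\log|\Res|$ and the Aubin energy of a metric on $\mathcal{O}(1)$, which is Proposition \ref{identity}. Identities of this type are known. For norms of Chow forms they are due to Zhang \cite{zhang} and Paul \cite{paul}. For the resultant of forms of equal degree, see DeMarco \cite{demarco}, Bassanelli and Berteloot \cite{bassanelli}, DeMarco and Rumely \cite{demarcorumely}, and Berman and Boucksom \cite{bermanboucksom}. The concavity of the energy is classical as well. The additional step taken here is to apply concavity at the metric of the system $(x_0^{d_0},\dots,x_n^{d_n})$. The monomials are orthogonal for its Monge--Amp\`ere measure, and their norms produce the sharp constant.

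%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resultants and Norms of Forms}\label{resultants}

\subsection{Resultants}
Let $\mathbb{V}$ be the vector space of systems $f=(f_0,\dots,f_n)$ of degrees $d_0,\dots,d_n$. We regard $f$ as a map $\C^{n+1}\to\C^{n+1}$, and we write $|\cdot|$ for the Euclidean norm on $\C^{n+1}$. The following facts are classical; see \cite[Chapter 13]{gkz} and \cite{jouanolou}.

\begin{enumerate}
\item[(R1)] $\Res$ is a polynomial on $\mathbb{V}$ with integer coefficients, irreducible over $\C$. It vanishes at $f$ if and only if $f(x)=0$ for some $x\neq0$.
\item[(R2)] $\Res$ is homogeneous of degree $D/d_i$ in $f_i$.
\item[(R3)] For $A\in GL(n+1,\C)$ we have $\Res(f\circ A)=\det(A)^D\Res(f)$. If all the degrees equal $d$, then also $\Res(A\circ f)=\det(A)^{d^n}\Res(f)$.
\item[(R4)] Suppose that $f_1,\dots,f_n$ have finitely many common zeros in $\pn$. These zeros, listed with multiplicity, have representatives $\xi_1,\dots,\xi_\delta\in\C^{n+1}$ such that $\Res(f_0,f_1,\dots,f_n)=\prod_kf_0(\xi_k)$ for every form $f_0$ of positive degree.
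\end{enumerate}

Property (R4) combines Poisson's formula with the multiplicativity of the resultant in $f_0$.

\subsection{Norms as expectations}
Let $s=(s_0,\dots,s_n)$ be uniformly distributed on the simplex $\{s_j\geq0,\ \sum s_j=1\}$. Let $\theta_0,\dots,\theta_n$ be uniform on $[0,2\pi]$, and let $r>0$ have density $r^ne^{-r}/n!$. We take $s,\theta_0,\dots,\theta_n,r$ to be independent, and we denote expectation by $\EE$. The variables $rs_0,\dots,rs_n$ are then independent, each with density $e^{-t}$ on $(0,\infty)$. Moreover
\begin{align}\label{moments}
\EE\,r=n+1\ ,\qquad\EE\,s_j=\frac1{n+1}\ ,\qquad\EE\sum_js_j^2=\frac2{n+2}\ .
\end{align}
We define two random points $X$ and $Z$ of $\C^{n+1}\setminus\{0\}$ by
\begin{align}\label{XZ}
X_j:=s_j^{1/(2d_j)}e^{\ii\theta_j}\ ,\qquad Z_j:=r^{1/(2d_j)}X_j\ .
\end{align}

\begin{lemma}\label{norms}
Let $f$ be a form.
\begin{enumerate}
\item $\EE|f(X)|^2\leq\|f\|^2$ and $\EE|f(Z)|^2=[f]^2$.
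\item If $d_0=\dots=d_n=\deg(f)=d$, then $[f]\leq\|f\|$. Equality holds if and only if $f$ is a linear combination of $x_0^d,\dots,x_n^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging over the angles shows that distinct monomials are orthogonal, for both $X$ and $Z$. We have $|X^\alpha|\leq1$, and
\begin{align*}
\EE|Z^\alpha|^2=\prod_j\int_0^\infty t^{\alpha_j/d_j}e^{-t}\,dt=\prod_j\Gamma\Big(1+\frac{\alpha_j}{d_j}\Big)\ .
\end{align*}
This proves (1). The function $\Gamma(1+t)$ is strictly convex and equals $1$ at $t=0$ and $t=1$. It is therefore less than $1$ for $0<t<1$, which proves (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Resultant as an Energy}\label{energy}

We write $dd^c=\frac{\ii}{2\pi}\partial\overline{\partial}$. Let $\mathcal{P}$ be the set of smooth plurisubharmonic functions $u$ on $\C^{n+1}\setminus\{0\}$ such that
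\begin{align}
u(\lambda x)=u(x)+\log|\lambda|^2\qquad\mbox{for all }\lambda\in\C^*\ .
\end{align}
The difference of two such functions is a function on $\pn$. The form $dd^cu$ descends to a semipositive form $\om_u$ on $\pn$, and $\om_u^n$ is a probability measure. Let $u_0:=\log|x|^2$ and $\om_0:=\om_{u_0}$. The \emph{Aubin energy} of $u\in\mathcal{P}$ is
\begin{align}\label{aubin}
\En(u):=\frac1{n+1}\sum_{j=0}^n\int_{\pn}(u-u_0)\,\om_u^j\wedge\om_0^{n-j}\ .
\end{align}
The definition shows that $\En(u+c)=\En(u)+c$ for constants $c$, and that $\En(u)\leq\sup(u-u_0)$. We will also use the concavity inequality
\begin{align}\label{tangent}
\En(u)-\En(v)\leq\int_{\pn}(u-v)\,\om_v^n\qquad\mbox{for all }u,v\in\mathcal{P}\ .
\end{align}
Its proof is recalled in Section \ref{append1}.

\subsection{The potential of a system}
For $y\in\C^{n+1}\setminus\{0\}$ we put
\begin{align}\label{Phi}
\Phi(y):=\min_{\tau\in\R}\Big(\sum_{i=0}^n\frac{|y_i|^2e^{d_i\tau}}{d_i}-\tau\Big)\ .
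\end{align}
The expression in parentheses has positive second derivative in $\tau$, and it tends to $+\infty$ as $\tau\to\pm\infty$. Its minimum is attained at the unique solution $\tau(y)$ of
\begin{align}\label{critical}
\sum_{i=0}^n|y_i|^2e^{d_i\tau}=1\ .
\end{align}
By the implicit function theorem, $\tau(y)$ and $\Phi(y)$ are smooth. If all the degrees equal $d$, then
\begin{align}\label{equalPhi}
\Phi(y)=\frac1d\big(1+\log|y|^2\big)\ .
\end{align}

\begin{lemma}\label{Philemma}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item $\Phi(y)\leq\sum_i|y_i|^2/d_i$, with equality when $|y|=1$.
\item $\Phi(\lambda^{d_0}y_0,\dots,\lambda^{d_n}y_n)=\Phi(y)+\log|\lambda|^2$ for all $\lambda\in\C^*$.
\item $\Phi$ is plurisubharmonic, and $(dd^c\Phi)^{n+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\tau=0$ in \eqref{Phi} and use \eqref{critical}. For (2), translate $\tau$ by $\log|\lambda|^2$.

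The expression minimized in \eqref{Phi} is jointly convex in $\tau$ and the variables $\log|y_i|^2$. Hence, on $(\C^*)^{n+1}$, $\Phi$ is a convex function of the $\log|y_i|^2$. It follows that $dd^c\Phi\geq0$ there, and by continuity everywhere.

Finally, let $\eta:=\sum_id_iy_i\,\partial/\partial y_i$. Differentiating (2) at $\lambda=1$ gives $\eta\Phi=1$. Since $\eta$ is holomorphic, applying $\overline{\partial}$ shows that $\eta$ lies in the kernel of the complex Hessian of $\Phi$. As $\eta$ has no zeros on $\C^{n+1}\setminus\{0\}$, this Hessian has rank at most $n$.
\end{proof}

\begin{definition}
Let $f\in\mathbb{V}$ satisfy $\Res(f)\neq0$. The \textbf{\emph{potential}} of $f$ is $u_f:=\Phi\circ f$.
\end{definition}

By (R1) and Lemma \ref{Philemma} we have $u_f\in\mathcal{P}$. From now on $g$ denotes the \emph{diagonal system}
\begin{align}
g:=(x_0^{d_0},\dots,x_n^{d_n})\ .
\end{align}

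\subsection{The energy identity}

\begin{proposition}\label{identity}
If $\Res(f)\neq0$, then
\begin{align}
\log|\Res(f)|^2=(n+1)D\,\big(\En(u_f)-\En(u_g)\big)\ .
\end{align}
\end{proposition}

We need this for unequal degrees, so we give a full proof. It is the usual argument by pluriharmonicity; compare \cite{bassanelli}.

\begin{proof}
Let $\Sigma:=\{\Res=0\}\subset\mathbb{V}$. On $\mathbb{V}\setminus\Sigma$ define the smooth function
\begin{align*}
H(f):=(n+1)D\,\En(u_f)\ .
\end{align*}
Take $dd^c$ of $u_f(x)$ in the variables $(f,x)$ jointly. The result is the pullback of $dd^c\Phi$ under the holomorphic map $(f,x)\mapsto f(x)$. By Lemma \ref{Philemma} (3), its $(n+1)$-st power vanishes. Lemma \ref{curvature} now shows that $H$ is pluriharmonic.

By Lemma \ref{Philemma} (1),
\begin{align*}
\En(u_f)\leq\sup_{|x|=1}u_f(x)\leq\sup_{|x|=1}|f(x)|^2\ .
\end{align*}
So $H$ is bounded above near each point of $\Sigma$. It therefore extends to a plurisubharmonic function on $\mathbb{V}$ \cite[Chapter I, \S5]{demailly}, and $dd^cH$ is a closed positive $(1,1)$-current supported on $\Sigma$. Since $\Sigma$ is an irreducible hypersurface, any such current is a constant multiple of the current of integration over $\Sigma$ \cite[Chapter III, \S2]{demailly}. By the Poincar\'e--Lelong formula, there are a constant $c$ and a pluriharmonic function $p$ on \emph{all} of $\mathbb{V}$ such that
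\begin{align*}
H=c\log|\Res|^2+p\qquad\mbox{on }\mathbb{V}\setminus\Sigma\ .
\end{align*}

Replace $f\in\mathbb{V}\setminus\Sigma$ by $\lambda\cdot f:=(\lambda^{d_0}f_0,\dots,\lambda^{d_n}f_n)$. By Lemma \ref{Philemma} (2) and (R2), both $H$ and $\log|\Res|^2$ change by $(n+1)D\log|\lambda|^2$. Hence
\begin{align*}
p(\lambda\cdot f)=p(f)+(1-c)(n+1)D\log|\lambda|^2\ .
\end{align*}
As $\lambda\to0$ the left side tends to the finite number $p(0)$. Therefore $c=1$ and $p$ is constant. Since $\Res(g)=1$, the constant is $H(g)$.
\end{proof}

\subsection{The measure of the diagonal system}

\begin{lemma}\label{measure}
The measure $\om_{u_g}^n$ is the distribution of the image in $\pn$ of the random point $X$ of \eqref{XZ}.
\end{lemma}

\begin{proof}
Both measures vanish on the coordinate hyperplanes, so we work in their complement. There $u_g=\Psi(t_0,\dots,t_n)$, where $t_j=\log|x_j|^2$ and
\begin{align*}
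\Psi(t)=\min_{\tau}\Big(\sum_j\frac{e^{d_j(t_j+\tau)}}{d_j}-\tau\Big)\ .
\end{align*}
Let $\sigma_j:=\partial\Psi/\partial t_j$. Then $\sigma_j=e^{d_j(t_j+\tau)}$, evaluated at the minimizing $\tau$. These functions are invariant under scaling of $x$.

Each point of $\pn$ has a representative with $\sum_j|x_j|^{2d_j}=1$, unique up to a scalar of modulus one. For this representative $\tau=0$ by \eqref{critical}, so $\sigma_j=|x_j|^{2d_j}$. Put $\vartheta_j:=\arg(x_j/x_0)$ for $1\leq j\leq n$. Then $(\sigma,\vartheta)$ identifies the complement of the coordinate hyperplanes with the product of the open simplex and $(\R/2\pi\mathbb{Z})^n$.

In the chart $x_0=1$ we have $x_j=e^{t_j/2+\ii\vartheta_j}$, and therefore
\begin{align*}
\om_{u_g}=\frac1{2\pi}\sum_{j,k=1}^n\frac{\partial^2\Psi}{\partial t_j\partial t_k}\,dt_j\wedge d\vartheta_k=\frac1{2\pi}\sum_{k=1}^nd\sigma_k\wedge d\vartheta_k\ .
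\end{align*}
So $\om_{u_g}^n$ is the uniform probability measure in the coordinates $(\sigma,\vartheta)$. At the point $X$ these coordinates are $\sigma=s$ and $\vartheta_j=\theta_j-\theta_0$, which have the same distribution.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper Bounds for Resultants and Discriminants}

\subsection{Hadamard's inequality}
Theorem \ref{generalthm} is a consequence of the following estimate.

\begin{proposition}\label{linear}
If $\Res(f)\neq0$, then
\begin{align}\label{linearineq}
\log|\Res(f)|^2\leq\sum_{i=0}^n\frac{D}{d_i}\Big((n+1)\,\EE|f_i(X)|^2-1\Big)\ .
\end{align}
\end{proposition}

\begin{proof}
Proposition \ref{identity}, inequality \eqref{tangent} and Lemma \ref{measure} give
\begin{align*}
\log|\Res(f)|^2\leq(n+1)D\;\EE\big(u_f(X)-u_g(X)\big)\ .
\end{align*}
We have $|g(X)|^2=\sum_is_i=1$. Hence Lemma \ref{Philemma} (1) yields
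\begin{align*}
u_f(X)\leq\sum_i\frac{|f_i(X)|^2}{d_i}\ ,\qquad u_g(X)=\sum_i\frac{s_i}{d_i}\ .
\end{align*}
Now take expectations and use \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generalthm}]
We may assume that $\Res(f)\neq0$. By (R2), neither inequality is affected if each $f_i$ is multiplied by a nonzero constant.

To prove \eqref{unweighted}, scale so that $(n+1)\|f_i\|^2=1$ for all $i$. By Lemma \ref{norms} (1) the right side of \eqref{linearineq} is at most $0$. Thus $|\Res(f)|\leq1$, as required.

To prove \eqref{weighted}, scale so that $[f_i]=1$ for all $i$. For a fixed $r>0$ consider the system
\begin{align*}
f^{(r)}(x):=r^{-1/2}f\big(r^{1/(2d_0)}x_0,\dots,r^{1/(2d_n)}x_n\big)\ .
\end{align*}
By (R3), the substitution multiplies the resultant by $r^{\sum_jD/(2d_j)}$. By (R2), the factor $r^{-1/2}$ divides it by the same number. Hence $\Res(f^{(r)})=\Res(f)$. Note also that $f^{(r)}(X)=r^{-1/2}f(Z)$. Apply \eqref{linearineq} to $f^{(r)}$ and multiply by $r/(n+1)$:
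\begin{align*}
\frac{r}{n+1}\log|\Res(f)|^2\leq\sum_i\frac D{d_i}\Big(\EE\big(|f_i(Z)|^2\ \big|\ r\big)-\frac r{n+1}\Big)\ .
\end{align*}
Now average over $r$. By \eqref{moments} and Lemma \ref{norms} (1) we obtain
\begin{align*}
\log|\Res(f)|^2\leq\sum_i\frac D{d_i}\big([f_i]^2-1\big)=0\ .
\end{align*}
This proves \eqref{weighted}. Since $[x_i^{d_i}]^2=\Gamma(2)=1$, equality holds for $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hadamardthm}]
The inequality follows from \eqref{weighted} and Lemma \ref{norms} (2). If equality holds, then $[f_i]=\|f_i\|$ for every $i$, so $f=A\circ g$ for some matrix $A$. For such a system $\Res(f)=\det(A)^{d^n}$, and \eqref{had} is Hadamard's inequality for $A$. As the rows of $A$ are nonzero, it is an equality exactly when they are mutually orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fermatthm}]
Let $f_i:=\partial_iF/d$. Then
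\begin{align}\label{gradnorm}
\sum_i\|f_i\|^2=\sum_\alpha|F_\alpha|^2\sum_i\frac{\alpha_i^2}{d^2}\leq\|F\|^2\ .
\end{align}
By Theorem \ref{hadamardthm} and the inequality of the arithmetic and geometric means,
\begin{align*}
|\Delta(F)|^{2/\deg(\Delta)}\leq\prod_i\|f_i\|^{2/(n+1)}\leq\frac1{n+1}\sum_i\|f_i\|^2\leq\frac{\|F\|^2}{n+1}\ .
\end{align*}
Equality in \eqref{gradnorm} holds only for $F=\sum_ia_ix_i^d$. For such a form $|\Delta(F)|^{2/\deg(\Delta)}$ is the geometric mean of the $|a_i|^2$. This equals their arithmetic mean exactly when they all coincide.
\end{proof}

\subsection{Mahler's inequality}
The upper bound in Theorem \ref{mahlerthm} follows from two estimates on the torus. The first bounds the resultant by the geometric mean of $|f|$. The second bounds the geometric mean of a gradient by the Mahler measure.

\begin{proposition}\label{torus}
Let $f$ be a system of forms of the same degree $k$, with $\Res(f)\neq0$. Then
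\begin{align}
\frac{\log|\Res(f)|^2}{(n+1)k^n}\leq\int_\T\log|f|^2+\log\frac2{n+2}\ .
\end{align}
\end{proposition}

\begin{proof}
Let $v:=\frac1k\log|f|^2$. For each integer $m\geq1$ put
\begin{align*}
\psi_m:=\frac1m\log\sum_j|x_j|^{2m}\ ,\qquad X^{(m)}_j:=s_j^{1/(2m)}e^{\ii\theta_j}\ .
\end{align*}
Both $v$ and $\psi_m$ lie in $\mathcal{P}$. By \eqref{equalPhi} and Proposition \ref{identity},
\begin{align}\label{step0}
\frac{\log|\Res(f)|^2}{(n+1)k^n}=k\big(\En(v)-\En(\psi_k)\big)\ .
\end{align}
Lemma \ref{measure}, applied with all degrees equal to $m$, shows that $\om_{\psi_m}^n$ is the distribution of the image of $X^{(m)}$ in $\pn$. Since $\psi_m(X^{(m)})=0$, inequality \eqref{tangent} becomes
\begin{align}\label{step1}
\En(u)-\En(\psi_m)\leq\EE\,u(X^{(m)})\qquad\mbox{for all }u\in\mathcal{P}\ .
\end{align}
Take $u=\psi_{2m}$. By Jensen's inequality and \eqref{moments},
\begin{align*}
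\En(\psi_{2m})-\En(\psi_m)\leq\frac1{2m}\,\EE\log\sum_js_j^2\leq\frac1{2m}\log\frac2{n+2}\ .
\end{align*}
Sum this over $m=k,2k,\dots,2^{l-1}k$, and add \eqref{step1} with $u=v$ and $m=2^lk$. The result is
\begin{align*}
k\big(\En(v)-\En(\psi_k)\big)\leq\EE\log\big|f\big(X^{(2^lk)}\big)\big|^2+(1-2^{-l})\log\frac2{n+2}\ .
\end{align*}
All the points $X^{(m)}$ lie in the compact set $\{(n+1)^{-1/2}\leq\max_j|x_j|\leq1\}$, on which $\log|f|^2$ is continuous. As $m\to\infty$ they converge almost surely to $(e^{\ii\theta_0},\dots,e^{\ii\theta_n})$. Letting $l\to\infty$ and using \eqref{step0} finishes the proof.
\end{proof}

\begin{proposition}\label{gradient}
Let $F$ be a nonzero form of degree $d\geq1$, and let $\nabla F:=(\partial_0F,\dots,\partial_nF)$. Then
\begin{align}
\exp\int_\T\log|\nabla F|\leq\sqrt2\,e\,d\,M(F)\ .
\end{align}
\end{proposition}

The proof uses three published results.
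\begin{enumerate}
\item[(A)] (Arestov \cite{arestov}) If $P(\theta)=\sum_{|l|\leq L}c_le^{\ii l\theta}$ with $c_l\in\C$, then the geometric mean of $|P'|$ over $[0,2\pi]$ is at most $L$ times that of $|P|$.
\item[(B)] (Boyd \cite{boyd}) On polynomials of bounded degree in a fixed number of variables, the Mahler measure is a continuous function of the coefficients.
\item[(C)] (Ball \cite{ball}) Every hyperplane section of a cube of side one in $\R^{n+1}$ has $n$-dimensional volume at most $\sqrt2$.
\end{enumerate}

\begin{lemma}\label{directional}
For every $a\in[-1,1]^{n+1}$ we have $M\big(\sum_ja_jx_j\partial_jF\big)\leq d\,M(F)$.
\end{lemma}

\begin{proof}
By (B) we may assume that $a_j=k_j/m$, with integers $m\geq1$ and $|k_j|\leq m$. Let $G:=\sum_ja_jx_j\partial_jF$. For $x\in\T$ put
\begin{align*}
x(\theta):=\big(x_0e^{\ii k_0\theta},\dots,x_ne^{\ii k_n\theta}\big)\ .
\end{align*}
The frequencies of $P(\theta):=F(x(\theta))$ lie in $[-md,md]$, and $P'(\theta)=\ii\,m\,G(x(\theta))$. By (A),
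\begin{align*}
\int_0^{2\pi}\log|G(x(\theta))|\,\frac{d\theta}{2\pi}\leq\log d+\int_0^{2\pi}\log|F(x(\theta))|\,\frac{d\theta}{2\pi}\ .
\end{align*}
Now integrate over $x\in\T$ and use the invariance of Haar measure.
\end{proof}

\begin{lemma}\label{khintchine}
Let $a$ be uniformly distributed on $[-1,1]^{n+1}$, and let $w\in\C^{n+1}\setminus\{0\}$. Then
\begin{align}\label{khin}
\EE\log\Big|\sum_ja_jw_j\Big|\geq\log|w|-\log(\sqrt2\,e)\ .
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $w$ is real, and put $\rho:=|w|/\sqrt2$. By (C), the density of $\sum a_jw_j$ is at most $1/(2\rho)$. Among probability densities with this bound, the mean of $\log|t|$ is least for the uniform density on $[-\rho,\rho]$. That mean is $\log\rho-1$, which gives \eqref{khin}.

For complex $w$ put $b_\theta:=\Rea(e^{\ii\theta}w)\in\R^{n+1}$. Every complex number $z$ satisfies
\begin{align*}
\log|z|=\log2+\int_0^{2\pi}\log\big|\Rea(e^{\ii\theta}z)\big|\,\frac{d\theta}{2\pi}\ .
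\end{align*}
Together with the real case, this gives
\begin{align}\label{complexcase}
\EE\log\Big|\sum_ja_jw_j\Big|\geq\log2+\int_0^{2\pi}\log|b_\theta|\,\frac{d\theta}{2\pi}-\log(\sqrt2\,e)\ .
\end{align}
The function $|b_\theta|^2$ is a nonnegative quadratic form in $(\cos\theta,\sin\theta)$ with trace $|w|^2$. After a translation of $\theta$ it equals $p^2\cos^2\theta+q^2\sin^2\theta$, where $p,q\geq0$ and $p^2+q^2=|w|^2$. In other words
\begin{align*}
|b_\theta|=\Big|\frac{p+q}2+\frac{p-q}2\,e^{2\ii\theta}\Big|\ .
\end{align*}
By Jensen's formula, the integral in \eqref{complexcase} equals $\log\frac{p+q}2$. This is at least $\log\frac{|w|}2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gradient}]
For $x\in\T$, the vector with entries $w_j=x_j\partial_jF(x)$ has length $|\nabla F(x)|$, which is nonzero almost everywhere. Apply Lemma \ref{khintchine} to this vector and integrate over $\T$. The integrand is bounded above, so we may exchange the two integrations:
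\begin{align*}
\int_\T\log|\nabla F|\leq\log(\sqrt2\,e)+\EE\log M\Big(\sum_ja_jx_j\partial_jF\Big)\ .
\end{align*}
By Lemma \ref{directional}, the last term is at most $\log(d\,M(F))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mahlerthm}]
Suppose that $\Delta(F)\neq0$. Apply Proposition \ref{torus} to $f=\nabla F/d$, with $k=d-1$, and then apply Proposition \ref{gradient}. We find
\begin{align*}
|\Delta(F)|^{2/\deg(\Delta)}\leq\frac2{n+2}\cdot2e^2M(F)^2\ .
\end{align*}
This is the upper bound. For the lower bound take $F=x_0^d+\dots+x_n^d$. Then $\Delta(F)=1$, while $M(F)\leq\|F\|=\sqrt{n+1}$ by Jensen's inequality.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{gram}]
If the $f_i$ are linearly dependent, they have a common zero in $\pn$ and both sides vanish. Otherwise orthogonalize them by a unipotent matrix. This leaves the Gram determinant unchanged, and by (R3) it leaves the resultant unchanged. For orthogonal forms the assertion is \eqref{had}.

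By Cauchy's estimate, each coefficient of $\Res$ is bounded by the maximum of $|\Res|$ over systems whose coefficients all have modulus one. For these systems $\|f_i\|^2=\binom{n+d}n$, and \eqref{had} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{landau}]
Choose representatives $\xi_k=(\xi_{k0},\dots,\xi_{kn})$ as in (R4). For $z\in\T$ and $m\geq1$, apply \eqref{unweighted} with $f_0=\sum_jz_jx_j^m$:
\begin{align*}
\sum_k\log\Big|\sum_jz_j\xi_{kj}^m\Big|\leq\delta\log(n+1)+m\sum_{i=1}^n\frac\delta{d_i}\log\big(\sqrt{n+1}\,\|f_i\|\big)\ .
\end{align*}
The Mahler measure of a linear form is at least the modulus of each of its coefficients. So if we integrate over $z\in\T$, divide by $m$ and let $m\to\infty$, we get
\begin{align}\label{arch}
\sum_k\log\max_j|\xi_{kj}|\leq\sum_{i=1}^n\frac\delta{d_i}\log\big(\sqrt{n+1}\,\|f_i\|\big)\ .
\end{align}
By (R1) and (R4), the nonzero polynomial $\prod_k(\sum_jz_j\xi_{kj})$ in the variables $z_j$ has integer coefficients. Let $c\geq1$ be their greatest common divisor. By Gauss's lemma and the product formula, $\sum_kh(\xi_k)$ equals the left side of \eqref{arch} minus $\log c$.
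\end{proof}

\begin{proof}[Proof of Corollary \ref{lehmer}]
By (R1) and (R2), $d^{\deg(\Delta)}\Delta(F)=\Res(\nabla F)$ is a nonzero integer. Hence $|\Delta(F)|^{1/\deg(\Delta)}\geq1/d$. Now apply Theorem \ref{mahlerthm}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix I: Background on the Aubin Energy}\label{append1}

The two facts below are standard; see for example \cite{bermanboucksom}. We include their short proofs, in the notation of Section \ref{energy}.

\begin{lemma}
Inequality \eqref{tangent} holds for all $u,v\in\mathcal{P}$.
\end{lemma}

\begin{proof}
Let $\varphi:=u-v$. For $0\leq t\leq1$ put $v_t:=v+t\varphi\in\mathcal{P}$ and $\beta_t:=\om_{v_t}$. Differentiate \eqref{aubin} and integrate by parts:
\begin{align*}
(n+1)\frac d{dt}\En(v_t)&=\sum_{j=0}^n\int_{\pn}\varphi\,\beta_t^j\wedge\om_0^{n-j}\\
&\quad+\sum_{j=1}^nj\int_{\pn}\varphi\,(\beta_t-\om_0)\wedge\beta_t^{j-1}\wedge\om_0^{n-j}\ .
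\end{align*}
The right side telescopes, leaving $\frac d{dt}\En(v_t)=\int\varphi\,\beta_t^n$. Since $\beta_t\geq0$, a second differentiation gives
\begin{align*}
\frac{d^2}{dt^2}\En(v_t)=-n\int_{\pn}\frac{\ii}{2\pi}\,\partial\varphi\wedge\overline{\partial}\varphi\wedge\beta_t^{n-1}\leq0\ .
\end{align*}
So $\En(v_t)$ is concave in $t$, and it lies below its tangent line at $t=0$.
\end{proof}

\begin{lemma}\label{curvature}
Let $B$ be a complex manifold. Let $u(b,x)$ be a smooth function on $B\times(\C^{n+1}\setminus\{0\})$ with $u(b,\cdot)\in\mathcal{P}$ for every $b$. Let $\Omega$ be the form on $B\times\pn$ induced by $dd^cu$, and let $\pi:B\times\pn\to B$ be the projection. Then
\begin{align}
dd^c\,\En\big(u(b,\cdot)\big)=\frac1{n+1}\,\pi_*\big(\Omega^{n+1}\big)\qquad\mbox{on }B\ .
\end{align}
\end{lemma}

\begin{proof}
The function $\varphi:=u-u_0$ is defined on $B\times\pn$, and $dd^c\varphi=\Omega-\om_0$. By \eqref{aubin},
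\begin{align*}
(n+1)\,\En\big(u(b,\cdot)\big)=\pi_*\Big(\varphi\sum_{j=0}^n\Omega^j\wedge\om_0^{n-j}\Big)\ .
\end{align*}
The forms $\Omega$ and $\om_0$ are closed, and $dd^c$ commutes with $\pi_*$. Hence $dd^c$ of the right side is $\pi_*(\Omega^{n+1}-\om_0^{n+1})$. Finally $\om_0^{n+1}=0$, because $\om_0$ is pulled back from $\pn$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix II: Classical Inequalities vs. Their Extensions}

Table 1 places each classical statement beside its extension. In the first three rows, the $a_i$ are the nonzero rows of a square matrix $A$, and the $f_i$ are nonzero forms of degree $d$.

\begin{center}
\small
\renewcommand{\arraystretch}{2}
\begin{tabular}{l|l}
\textbf{Linear or binary forms} & \textbf{Any degree and dimension}\\
\hline
$|\det A|\leq\prod_i|a_i|$ & $|\Res(f)|\leq\prod_i\|f_i\|^{d^n}$\\
\hline
Equality: the $a_i$ are orthogonal & Equality: $f_i=\sum_ja_{ij}x_j^d$ with orthogonal $a_i$\\
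\hline
$|\det A|^2=\det(\langle a_i,a_j\rangle)$ & $|\Res(f)|^2\leq\det(\langle f_i,f_j\rangle)^{d^n}$\\
\hline
$|\Delta(F)|^{1/(2d-2)}\leq\|F\|/\sqrt2$ & $|\Delta(F)|^{1/\deg(\Delta)}\leq\|F\|/\sqrt{n+1}$\\
\hline
$|\Delta(F)|^{1/(2d-2)}\leq M(F)$ & $|\Delta(F)|^{1/\deg(\Delta)}\leq2e\,M(F)/\sqrt{n+2}$\\
\end{tabular}

\medskip
Table 1.
\end{center}

\end{document}
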